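\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,paralist,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Main Result}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Colourings and opposition in finite projective spaces of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-Kneser graph $qK_{2k:k}$ is the opposition graph on the
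$k$-dimensional subspaces of $\F_q^{2k}$. Blokhuis, Brouwer and Sz\H{o}nyi
conjectured that its chromatic number is $q^k+q^{k-1}$. We prove this for every
$k$ when $q\geq 3$, and for every $k\geq 11$ when $q=2$, which leaves seven
graphs undecided. Along the way, we show that an intersecting family containing
a fixed fraction of the maximum possible number of subspaces has almost all of
its members through one point or inside one hyperplane. As a consequence, the
chromatic number of every $q$-Kneser graph with $q\geq 3$ is now determined.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two subspaces of a finite-dimensional vector space are \emph{opposite}, as
vertices of the associated spherical building, when they are complementary. The
graphs defined by opposition are the geometric counterparts of the Kneser graphs
of finite sets, and one asks the same two questions about them: what are the
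large cocliques, and how many cocliques are needed to cover all vertices? For
sets, the second question is Kneser's conjecture, which was settled by Lov\'asz
\cite{Lov:78}. For vector spaces, it concerns the \emph{$q$-Kneser graph}
$qK_{n:k}$, $n\geq 2k$, whose vertices are the $k$-dimensional subspaces of
$\F_q^n$, adjacent when they intersect trivially.

Every $k$-space meets a given $(n-k+1)$-space, so the points of the latter can
serve as colours. For $n>2k$ this colouring is optimal if $k=2$, by Chowdhury,
Godsil and Royle \cite{CGR:06}, and also if $k\geq3$ and $(q,n)\neq(2,2k+1)$, by
Blokhuis et al.\ \cite{BBCFMPS:10}. The case $n=2k$, where adjacency is precisely
opposition, behaves differently. Here the $k$-spaces inside a hyperplane also
form a coclique, and a mixture of points and hyperplanes yields a colouring with
only $q^k+q^{k-1}$ colours. Blokhuis, Brouwer and Sz\H{o}nyi \cite{BBS:12}
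conjectured that this number is always optimal. Our first result confirms their
conjecture, apart from the seven cases $q=2$, $4\leq k\leq 10$.

\begin{main}\label{A}
Let $q$ be a prime power and let $k\geq1$. If $q=2$, assume that
$k\notin\{4,5,\ldots,10\}$. Then the chromatic number of $qK_{2k:k}$ equals
$q^k+q^{k-1}$.
\end{main}

The proof requires a description of all cocliques down to a constant fraction of
the maximum size, which is the Gaussian coefficient $\gauss{2k-1}{k-1}$, see
\cite{FW:86}. A \emph{star} is the set of all $k$-spaces incident with a given
point or with a given hyperplane.

\begin{main}\label{B}
Suppose that $q$, $k$ and $\delta$ are as in one of the following four cases.
\begin{compactenum}[\rm(I)]
\item $q=2$, $k\geq 11$ and $\delta=1/6$.
\item $q=3$, $k\geq 5$ and $\delta=1/3$.
\item $q\geq4$, $k\geq 4$ and $\delta=0.45$.
\item $q=3$, $k=4$ and $\delta=0.43$.
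\end{compactenum}
Let $\cF$ be a coclique of $qK_{2k:k}$ with more than $\delta\gauss{2k-1}{k-1}$
members. Then some star contains all but at most $4q^k$ members of $\cF$ if
$q\geq3$, and all but at most $2^{7k-1}$ members of $\cF$ if $q=2$.
\end{main}

Main Result~\ref{B} is the combination of Proposition~\ref{heavy} and
Proposition~\ref{fewoutside}. The upper bound in Main Result~\ref{A} is recalled
in Lemma~\ref{example}, and the lower bound
\begin{compactenum}[$-$]
\item is trivial for $k=1$, the graph being complete;
\item is due to Eisfeld, Storme and Sziklai \cite{ESS:01} for $k=2$, see also
\cite{CGR:06};
\item is due to Blokhuis, Brouwer and Sz\H{o}nyi \cite{BBS:12} for $k=3$;
\item is Proposition~\ref{lower} for $k\geq4$.
\end{compactenum}

Let us compare this with earlier work. Besides the case $k=3$, the conjecture is
proved in \cite{BBS:12} for $k<q\log q-q$. A preprint of Ihringer \cite{Ihr:18},
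which we do not use, addresses the range $q\geq 5$ by means of a weak
Hilton--Milner theorem. We are not aware of any earlier proof for a pair $(q,k)$
with $q\leq 4$ and $k\geq4$. For recent work on cocliques and colourings of
opposition graphs on flags, we refer to \cite{Hee:26,HMTW:26}.

The usual strategy is to show that a coclique not contained in a star is much
smaller than a star, and that too few stars leave many vertices uncovered. Over
small fields the first half of this fails. For large $k$, a coclique of
Hilton--Milner type has about $44\%$ of the size of a star if $q=3$, and about
$71\%$ if $q=2$. However, such a coclique has very few members outside a star,
and Main Result~\ref{B} allows us to treat every large colour class as if it were
a star. To locate that star we estimate the fourth moment of the part of a
function on matrices that comes from the characters of rank one. This technique
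originates in the work of Dinur, Khot, Kindler, Minzer and Safra
\cite{DKKMS:21} on expansion in Grassmann graphs. It was developed for spaces of
linear maps, and applied to intersection problems, by Ellis, Kindler and Lifshitz
\cite{EKL:23a,EKL:23b}. We only need the first level, but with constants good
enough to reach $k=4$, and so we prove the estimate from scratch. For the second
half of the strategy we give a double count which treats points and hyperplanes
simultaneously, over every finite field.

\textbf{Outline.}
Section~\ref{prelim} fixes the notation and collects the eigenvalues that we
need. In Section~\ref{blocking} we count the vertices missed by fewer than
$q^k+q^{k-1}$ stars. Main Result~\ref{B} is proved in Section~\ref{cocliques},
and Main Result~\ref{A} in Section~\ref{colourings}. In Section~\ref{application}
we record the consequence for arbitrary $q$-Kneser graphs and discuss the cases
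that remain.

\section{Preliminaries}\label{prelim}

\subsection{Subspaces, stars and weights}

All dimensions are vector space dimensions, and a \emph{point} is a $1$-space.
We write $\gauss{n}{s}$ for the number of $s$-spaces of $\F_q^n$, and we
abbreviate $[n]=\gauss{n}{1}$. For $s\in\{0,1,2,\ldots,\infty\}$ put
\[\pi_s=\prod_{i=1}^{s}(1-q^{-i}).\]
For finite $s$, this is the proportion of invertible matrices among all
$s\times s$ matrices over $\F_q$. We have $\pi_\infty>0.288$ if $q=2$,
$\pi_\infty>0.56$ if $q=3$, and $\pi_\infty>0.68$ if $q\geq4$. The product formula
for the Gaussian coefficients gives
\begin{equation}\label{gaussbound}
q^{s(n-s)}\leq\gauss{n}{s}\leq \pi_\infty^{-1}q^{s(n-s)}.
\end{equation}
Set $\mu_j=(-1)^jq^{j(j-1)/2}$. These numbers are the values of the M\"obius
function of the subspace lattice, that is, for each finite vector space $D$ over
$\F_q$,
\begin{equation}\label{moebius}
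\sum_{I\leq D}\mu_{\dim I}=\begin{cases}1&\text{if }D=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

Throughout, $V$ is a vector space of dimension $2k$ over $\F_q$, with $k\geq4$, and
$\Gamma=qK_{2k:k}$. A \emph{vertex} is a $k$-space of $V$. A \emph{centre} is a
point or a hyperplane of $V$. Every duality of $V$ induces an automorphism of
$\Gamma$ and interchanges the two kinds of centres. We use the constants
\[Q=q^{k-1},\qquad M=(q+1)Q,\qquad \sigma=\gauss{2k-1}{k-1},\qquad
\rho=\frac{q^{k(k-1)}}{\sigma}.\]
Note that $\pi_\infty\leq\rho\leq1$ by \eqref{gaussbound}. Every centre is incident
with exactly $\sigma$ vertices. The \emph{weight} of a set $\cF$ of vertices is
$w(\cF)=|\cF|/\sigma$. Thus a star has weight $1$, and the set of all vertices has
weight $q^k+1$. For a centre $x$, we denote by $\cF_x$ the set of members of $\cF$
incident with $x$.

The labels (I)--(IV) and the symbol $\delta$ always refer to Main Result~\ref{B}.
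In Case~(IV) we have $Q=27$, $M=108$, $\sigma=925771$ and $\rho>0.574$.

\subsection{Opposition and eigenvalues}

Means, inner products and norms of functions on a finite set are taken with
respect to the uniform probability measure; $\|\cdot\|$ is the $2$-norm.

Let $W$ be an $n$-dimensional vector space over $\F_q$. A real function $g$ on the
$j$-spaces of $W$ is \emph{harmonic} if $\sum_{J\geq I}g(J)=0$ for every subspace
$I$ of dimension less than $j$. For $m\geq j$ we define the function $g^{(m)}$ on
the $m$-spaces by $g^{(m)}(A)=\sum_{J\leq A}g(J)$. The \emph{Grassmann graph} has
the $m$-spaces as vertices, adjacent when they share an $(m-1)$-space. Its distance
function is $\partial(B,B')=m-\dim(B\cap B')$. The following is standard, see
\cite{Del:76} and \cite[\S9.3]{BCN:89}.

\begin{fact}\label{grassmann}
Let $1\leq m\leq n-1$.
\begin{compactenum}[$(i)$]
\item The space of real functions on the $m$-spaces of $W$ is the orthogonal direct
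sum of the spaces $\{g^{(m)}\mid g\text{ harmonic on }j\text{-spaces}\}$, for
$0\leq j\leq\min\{m,n-m\}$. The summand with $j=0$ consists of the constants.
\item There are $q^{s^2}\gauss{m}{s}\gauss{n-m}{s}$ vertices at distance $s$ from a
given vertex of the Grassmann graph.
\item The Grassmann graph has valency $q[m][n-m]$ and second largest eigenvalue
$q^2[m-1][n-m-1]-1$.
\end{compactenum}
\end{fact}

The next two lemmas are well known, too (compare \cite{FW:86} and \cite{Del:78}). We
include the short proofs in order to fix the normalisations.

\begin{lem}\label{mixing}
Let $\dim W=2k-1$. For a function $h$ on the $k$-spaces of $W$ and a $(k-1)$-space
$A$, let $(Oh)(A)$ be the mean of $h$ over the complements of $A$. Then
\[\|Oh\|^2\leq(\E h)^2+q^{1-2k}\|h\|^2.\]
\end{lem}

\begin{proof}
Let $g$ be harmonic on $j$-spaces, $0\leq j\leq k-1$, and let $A$ be a subspace of
dimension $a\in\{k-1,k\}$. A $j$-space $J$ lies in a proportion $q^{-ja}$ of the
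complements of $A$ if $J\cap A=0$, and in none of them otherwise. By
\eqref{moebius}, the mean of $g^{(2k-1-a)}$ over these complements therefore equals
\[q^{-ja}\sum_{J\cap A=0}g(J)=q^{-ja}\sum_{I\leq A}\mu_{\dim I}\sum_{J\geq I}g(J)
=q^{-ja}\mu_j\,g^{(a)}(A).\]
The adjoint $O^*$ also averages over complements. Hence $O^*O$ multiplies $g^{(k)}$
by $q^{-j(2k-1)}\mu_j^2=q^{-j(2k-j)}$. This is $1$ for $j=0$ and at most $q^{1-2k}$
for $1\leq j\leq k-1$. Now apply Fact~\ref{grassmann}$(i)$.
\end{proof}

Fix a non-trivial additive character $\psi$ of $\F_q$. The characters of the additive
group of $k\times k$ matrices over $\F_q$ are the maps
$\psi_X:N\mapsto\psi(\tr(X^\top N))$, where $X$ runs over that same group. For a
function $f$ on this group we write $\widehat f(X)=\E(f\overline{\psi_X})$.

\begin{lem}\label{charsum}
If $X$ has rank $r$, then the mean of $\psi_X$ over $\GL_k(q)$ is
\[\lambda_r=(-1)^r\prod_{i=0}^{r-1}\frac1{q^{k-i}-1}.\]
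\end{lem}

\begin{proof}
We may assume that $X$ is diagonal, with its first $r$ diagonal entries equal to $1$.
Then $\psi_X$ only depends on the first $r$ columns, and we have to average it over
the injective linear maps $\F_q^r\to\F_q^k$. Its sum over all linear maps vanishing on
a given subspace $I\leq\F_q^r$ is $0$, unless $I=\F_q^r$, in which case it is $1$. By
\eqref{moebius}, its sum over the injective maps is $\mu_r$. There are
$\prod_{i=0}^{r-1}(q^k-q^i)$ such maps, and the formula follows.
\end{proof}

\section{Blocking sets of points and hyperplanes}\label{blocking}

A set $C$ of centres \emph{blocks} a vertex if the vertex is incident with some member
of $C$. If $C$ blocks all vertices, then we call it a \emph{blocking set}. Since stars
are cocliques, a blocking set $C$ gives rise to a colouring of $\Gamma$ with $|C|$
colours.

\subsection{An example}

The following construction is known, see \cite{BBS:12}. It is valid for all $k\geq1$.

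\begin{lem}\label{example}
There exists a blocking set of size $M$.
\end{lem}

\begin{proof}
Select subspaces $S\leq U$ of respective dimensions $k$ and $k+1$. Let $C$ consist of
the $q^k$ points of $U$ outside $S$ and the $q^{k-1}$ hyperplanes containing $S$ but
not $U$. Suppose that the vertex $A$ contains no point of $C$. Then $A\cap U\leq S$,
and so $(A+S)\cap U=S$. Hence some hyperplane contains $A+S$ but not $U$, and this
hyperplane blocks $A$.
\end{proof}

\subsection{Counting the vertices that are not blocked}

We now show that each centre missing from the number $M$ leaves a fixed fraction of a
star unblocked.

\begin{lem}\label{count}
Let $C$ be a set of $M-d$ centres, $1\leq d\leq M$, and let $\cU$ be the set of vertices
not blocked by $C$. Put $\kappa=Q/[k]$. Then
\[w(\cU)\geq\kappa d\,\frac{(q-1)Q+2+d}{(q+1)Q+(2\kappa-1)d}.\]
\end{lem}

\begin{proof}
Suppose that $C$ consists of $a$ points and $b$ hyperplanes. Let $\Omega$ be the set of
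vertices incident with exactly one member of $C$, and write
$\Omega=\Omega_1\cup\Omega_2$, according to whether that member is a point or a
hyperplane. Counting incident pairs, we find
$M-d\geq w(\Omega)+2\bigl(q^k+1-w(\Omega)-w(\cU)\bigr)$, that is,
\begin{equation}\label{unique}
w(\Omega)\geq(q-1)Q+2+d-2w(\cU).
\end{equation}

For a $(k-1)$-space $T$, let $b_T$ be the number of hyperplanes of $C$ through $T$, and
let $u_T$ be the number of members of $\cU$ through $T$.

\smallskip
\textbf{Claim 1.} \emph{If $T$ contains no point of $C$, then $u_T\geq M-a-Qb_T$.}

The vertices through $T$ are the $[k+1]=M+[k-1]$ points of $V/T$. Each point of $C$
blocks exactly one of them. A hyperplane of $V/T$ has $[k]=Q+[k-1]$ points, of which
$[k-1]$ lie in any other given hyperplane. So $b_T$ hyperplanes together contain at most
$Qb_T+[k-1]$ points, and Claim~1 follows.

\smallskip
\textbf{Claim 2.} \emph{We have $Qd\,|\Omega_1|\leq a[k]\,|\cU|$.}

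We count the triples $(S,T,A)$ with $S\in\Omega_1$, $A\in\cU$ and $T$ a $(k-1)$-space
contained in both. Fix $S\in\Omega_1$. Exactly $Q$ of its $(k-1)$-spaces $T$ avoid the
unique point of $C$ in $S$. No hyperplane of $C$ contains $S$, so each of them contains at
most one such $T$. Summing Claim~1 over these $T$, we see that $S$ occurs in at least
$Q(M-a)-Qb=Qd$ triples. On the other hand, a given $A\in\cU$ contains $[k]$ subspaces $T$,
and $S$ is spanned by $T$ and one of the $a$ points of $C$. This proves Claim~2.

\smallskip
Dually, $Qd\,|\Omega_2|\leq b[k]\,|\cU|$. Adding up, we obtain
$\kappa d\,w(\Omega)\leq(M-d)\,w(\cU)$. Substituting \eqref{unique} and solving for
$w(\cU)$ yields the assertion.
\end{proof}

\begin{prop}\label{unblocked}
In each of the Cases {\rm(I)--(IV)}, the vertices not blocked by a set of $M-d$ centres,
$1\leq d\leq M$, form a set of weight greater than $\delta(d-1)+\frac1{25}$.
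\end{prop}

\begin{proof}
Since $1-1/q<\kappa<1$, Lemma~\ref{count} implies
\[w(\cU)>\kappa d\,\frac{(q-1)Q+d}{(q+1)Q+d}>\frac{(q-1)^2}{q(q+1)}\,d.\]
The last coefficient increases with $q$, and it equals $1/6$, $1/3$ and $0.45$ for $q=2,3$
and $4$, respectively. As $\delta>\frac1{25}$, this settles the Cases (I), (II) and (III).

In Case (IV) we have $\kappa=27/40$, and Lemma~\ref{count} reads
$w(\cU)\geq 27d(56+d)/(4320+14d)$. This exceeds $0.43d-0.39$, because the polynomial
\[27d(56+d)-(0.43d-0.39)(4320+14d)=20.98d^2-340.14d+1684.8\]
has negative discriminant.
\end{proof}

\section{Large cocliques}\label{cocliques}

In this section we prove Main Result~\ref{B}. We first find a star in which the coclique
has a small but definite density. We then pass to the residue of its centre, where we show
that this density must in fact be large, and that little room is left outside the star.

\subsection{Finding a centre}

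A \emph{fibre} in the space of $k\times k$ matrices is a set of the form $\{N\mid Nv=y\}$ or
$\{N\mid \varphi^\top N=y^\top\}$, with $v,\varphi,y\in\F_q^k$ and $v,\varphi\neq0$.

\begin{lem}\label{fourth}
Let $f$ be a function on the $k\times k$ matrices with values in $[0,1]$ and with mean
$\alpha>0$. Suppose that its mean on each fibre is at most $\gamma_0$. Define $\eta$ by
$\sum_{\rk X=1}|\widehat f(X)|^2=\eta\alpha$. Then
\[\eta\bigl(\eta^2-(q^2+q+1)\alpha\bigr)\leq
\Bigl(2\gamma_0+\sqrt{(q-2)\alpha\gamma_0}\Bigr)^2.\]
\end{lem}

\begin{proof}
Consider the real function $f_1=\sum_{\rk X=1}\widehat f(X)\psi_X$ and put
$L=\|f_1\|^2=\eta\alpha$. We may assume $L>0$. By Parseval's identity,
\[\E f_1^4=\sum_Y|c(Y)|^2,\qquad\text{where}\quad
c(Y)=\sum_{\substack{X+X'=Y\\ \rk X=\rk X'=1}}\widehat f(X)\widehat f(X').\]
Only matrices $Y$ of rank at most $2$ contribute, and we treat each rank separately.

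\smallskip
\textbf{Rank 0.} Since $f$ is real, $c(0)=L$.

\smallskip
\textbf{Rank 2.} If $Y=X+X'$ has rank $2$, then the row and column spaces of $X$ and $X'$
are contained in those of $Y$. So the decompositions of $Y$ correspond to those of the
$2\times2$ identity matrix, that is, to the $q^2+q$ idempotent $2\times 2$ matrices of rank
$1$. The Cauchy--Schwarz inequality now gives $\sum_{\rk Y=2}|c(Y)|^2\leq(q^2+q)L^2$.

\smallskip
\textbf{Rank 1.} For points $\langle v\rangle$ and $\langle\varphi\rangle$ of $\F_q^k$, define
\[g_v=\sum_{\varphi'\neq0}\widehat f(\varphi'v^\top)\psi_{\varphi'v^\top},\qquad
h_\varphi=\sum_{v'\neq0}\widehat f(\varphi v'^\top)\psi_{\varphi v'^\top}.\]
As $\psi_{\varphi v^\top}(N)=\psi(\varphi^\top Nv)$, the number $\alpha+g_v(N)$ is the mean
of $f$ on the fibre $\{N'\mid N'v=Nv\}$. It lies in $[0,\gamma_0]$, and so does $\alpha$.
Consequently $|g_v|\leq\gamma_0$ and $\|g_v\|^2\leq\alpha\gamma_0$. The same holds for
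$h_\varphi$. Moreover,
$\sum_{\langle v\rangle}\|g_v\|^2=\sum_{\langle\varphi\rangle}\|h_\varphi\|^2=L$.

If two matrices of rank $1$ add up to $Y=\varphi v^\top\neq 0$, then both have the row space
of $Y$, or both have the column space of $Y$. These two possibilities occur together if, and
only if, both matrices are multiples of $Y$. Hence
\[c(Y)=\widehat{g_v^2}(Y)+\widehat{h_\varphi^2}(Y)-e(Y),\qquad\text{where}\quad
e(Y)=\sum_{t\in\F_q\setminus\{0,1\}}\widehat f(tY)\widehat f((1-t)Y).\]
We sum the squared absolute value of each of these three terms over all $Y$ of rank $1$. For
the first term we obtain at most $\sum_{\langle v\rangle}\E g_v^4\leq\gamma_0^2L$, and
likewise for the second. For the third, the Cauchy--Schwarz inequality gives at most
\[(q-2)\sum_{\rk X=1}|\widehat f(X)|^2\sum_{t\neq0}|\widehat f(tX)|^2
\leq(q-2)L\alpha\gamma_0,\]
because the inner sum is at most $\|g_v\|^2$ when $X=\varphi v^\top$. By the triangle
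inequality, $\sum_{\rk Y=1}|c(Y)|^2\leq D^2L$, with $D=2\gamma_0+\sqrt{(q-2)\alpha\gamma_0}$.

\smallskip
Altogether, $\E f_1^4\leq(q^2+q+1)L^2+D^2L$. Finally, $L=\E(ff_1)$ and $\E f^{4/3}\leq\alpha$,
so that H\"older's inequality yields
\[L^4\leq\alpha^3\bigl((q^2+q+1)L^2+D^2L\bigr).\]
Dividing by $\alpha^3L$, we obtain the assertion.
\end{proof}

Table~\ref{table} lists the constants used in the rest of this section. In that table,
\begin{equation}\label{alphaeta}
\alpha=\frac{\delta}{q^k+1}\qquad\text{and}\qquad
\eta_0=(q^k-1)\alpha-\frac1{(q^{k-1}-1)(q^{k-2}-1)}.
\end{equation}
Within each case, $(q^2+q+1)\alpha$ and $(q-2)\alpha$ do not increase with $q$ or $k$, whereas
$\eta_0$ increases. So the three bounds only need to be checked for the smallest pair $(q,k)$.

\begin{table}[ht]
\begin{tabular}{ccccccccc}\toprule
Case & smallest $(q,k)$ & $(q^2+q+1)\alpha$ & $(q-2)\alpha$ & $\eta_0$ & $\tau$
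& $\gamma_0$ & $\gamma_1$ & $\gamma_2$\\ \midrule
(I) & $(2,11)$ & $\leq0.0006$ & $0$ & $\geq0.166$ & $0.0044$ & $0.033$ & $0.009$ & $1/7$\\
(II) & $(3,5)$ & $\leq0.018$ & $\leq0.0014$ & $\geq0.33$ & $0.0295$ & $0.08$ & $0.044$ & $1/4$\\
(III) & $(4,4)$ & $\leq0.037$ & $\leq0.0036$ & $\geq0.44$ & $0.06$ & $0.1$ & $0.068$ & $1/4$\\
(IV) & $(3,4)$ & $\leq0.069$ & $\leq0.0053$ & $\geq0.414$ & $0.042$ & $0.09$ & $0.051$ & $1/4$\\
\bottomrule\addlinespace
\end{tabular}
\caption{The constants in the four cases\label{table}}
\end{table}

Substituting the entries of the table, and the lower bounds for $\rho$ from
Section~\ref{prelim}, one verifies in each case that
\begin{equation}\label{numerics}
\Bigl(2\gamma_0+\sqrt{(q-2)\alpha\gamma_0}\Bigr)^2<\tau<
\eta_0\bigl(\eta_0^2-(q^2+q+1)\alpha\bigr)\qquad\text{and}\qquad\rho\gamma_0\geq\gamma_1.
\end{equation}

\begin{lem}\label{centre}
In each of the Cases {\rm(I)--(IV)}, if $\cF$ is a coclique with $w(\cF)>\delta$, then there is
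a centre $x$ with $w(\cF_x)>\gamma_1$.
\end{lem}

\begin{proof}
Let $\alpha$ and $\eta_0$ be as in \eqref{alphaeta}. The set $\cF$ contains more than a
proportion $\alpha$ of all vertices. Since $\Gamma$ is regular, it also contains more than a
proportion $\alpha$ of the vertices opposite some vertex $B_0$. Write $V=\F_q^k\oplus\F_q^k$ with
$B_0=0\oplus\F_q^k$. The vertices opposite $B_0$ are the subspaces
$A_N=\{(v,Nv)\mid v\in\F_q^k\}$, for $N$ a $k\times k$ matrix, and $A_N$ is opposite $A_{N'}$
if, and only if, $N-N'$ is invertible.

Let $f$ be the multiple of the characteristic function of $\{N\mid A_N\in\cF\}$ having mean
$\alpha$. Then $0\leq f\leq1$. As $\cF$ is a coclique, $f(N)f(N+G)=0$ for all $N$ and all
$G\in\GL_k(q)$. We average this over $N$ and $G$ and apply Lemma~\ref{charsum}. Note that
$\lambda_2>0$, that $|\lambda_r|\leq|\lambda_3|$ for $r\geq3$, and that
$\sum_X|\widehat f(X)|^2=\E f^2\leq\alpha$. With $\eta$ as in Lemma~\ref{fourth}, we get
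\[0=\sum_X\lambda_{\rk X}|\widehat f(X)|^2\geq
\alpha^2-\frac{\eta\alpha}{q^k-1}-|\lambda_3|\alpha,\]
which means that $\eta\geq\eta_0$. By \eqref{numerics}, the conclusion of Lemma~\ref{fourth} fails.
Hence $f$ has mean greater than $\gamma_0$ on some fibre.

The fibre $Nv=y$ corresponds to vertices through the point $\langle(v,y)\rangle$, and the fibre
$\varphi^\top N=y^\top$ to vertices inside the hyperplane
$\{(v,v')\mid\varphi^\top v'=y^\top v\}$. Each fibre has $q^{k(k-1)}=\rho\sigma$ elements. So we
have found a centre $x$ with $w(\cF_x)>\rho\gamma_0\geq\gamma_1$.
\end{proof}

\subsection{Two inequalities in the residue of a point}

Let $\cF$ be a coclique and let $x$ be a point. For the rest of this section we write
\[\gamma=w(\cF_x),\qquad\cR=\cF\setminus\cF_x,\qquad\cB=\{(B+x)/x\mid B\in\cR\}.\]
So $\cB$ is a set of $k$-spaces of the $(2k-1)$-dimensional space $W=V/x$. Since $x$ has $q^k$
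complements in each $(k+1)$-space containing it, we have
\begin{equation}\label{lift}
|\cR|\leq q^k|\cB|.
\end{equation}

\begin{lem}\label{residue}
Suppose that $\cR\neq\varnothing$, and let $\Pi$ be the mean of $\pi_{\partial(B,B')}$ over all
$(B,B')\in\cB\times\cB$. Then the following hold.
\begin{compactenum}[$(i)$]
\item $(1-\gamma)\Pi\geq\rho$.
\item $\gamma\,w(\cR)\leq(1-\gamma)q^{1-k}$.
\end{compactenum}
\end{lem}

\begin{proof}
The space $W$ has $\sigma$ subspaces of dimension $k-1$ and $\sigma$ subspaces of dimension $k$,
and each of these has $\rho\sigma$ complements. For a $(k-1)$-space $A$ of $W$, let $Z(A)$ be the
proportion of the members of $\cB$ that are complementary to $A$. Then $\E Z=\rho$. A member of
$\cF_x$ and a member of $\cR$ share a point distinct from $x$, so their images in $W$ are not
complementary. Hence $Z$ vanishes on at least a proportion $\gamma$ of its domain, and the
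Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\rho^2\leq(1-\gamma)\|Z\|^2.
\end{equation}

$(i)$ Let $B,B'\in\cB$ be at distance $s$, and let $A$ be a uniformly random complement of $B$.
The image of $A\cap(B+B')$ in the $2s$-dimensional space $(B+B')/(B\cap B')$ is a uniformly random
complement of the image of $B$. So it is the graph of a uniformly random linear map from the image
of $B'$ to the image of $B$, and $A\cap B'=0$ if, and only if, this map is invertible. The latter
has probability $\pi_s$. It follows that $\|Z\|^2=\rho\Pi$, and \eqref{CS} becomes $(i)$.

$(ii)$ Let $h$ be the characteristic function of $\cB$ and put $\beta=|\cB|/\sigma$. Then
$Z=(\rho/\beta)Oh$, and Lemma~\ref{mixing} yields $\|Z\|^2\leq\rho^2(1+q^{1-2k}/\beta)$. Together
with \eqref{CS}, this implies $\gamma\beta\leq(1-\gamma)q^{1-2k}$. By \eqref{lift} we have
$w(\cR)\leq q^k\beta$, and $(ii)$ follows.
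\end{proof}

\subsection{End of the proof of Main Result~\ref{B}}

\begin{prop}\label{heavy}
In each of the Cases {\rm(I)--(IV)}, if $\cF$ is a coclique with $w(\cF)>\delta$, then there is a
centre $x$ with $w(\cF_x)>\gamma_2$.
\end{prop}

\begin{proof}
Let $x$ be the centre provided by Lemma~\ref{centre}. Applying a duality if necessary, we may assume
that $x$ is a point. Then $\gamma>\gamma_1$. Assume that $\gamma\leq\gamma_2$. Then
$w(\cR)>\delta-\gamma>0$, and Lemma~\ref{residue}$(ii)$ implies
\begin{equation}\label{gap}
\gamma(\delta-\gamma)-(1-\gamma)q^{1-k}<0.
\end{equation}
The left-hand side is a concave function of $\gamma$.

In the Cases (I), (II) and (III), both $\gamma_1(\delta-\gamma_1)$ and $\gamma_2(\delta-\gamma_2)$
exceed $0.0014$, $0.0127$ and $0.025$, respectively, whereas $q^{1-k}$ is at most $1/1024$, $1/81$
and $1/64$, respectively. So the left-hand side of \eqref{gap} is positive on the whole interval
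$[\gamma_1,\gamma_2]$, a contradiction.

In Case (IV), the left-hand side of \eqref{gap} is positive at $0.11$ and at $1/4$. Hence
$\gamma<0.11$ and $w(\cR)>0.32$. By \eqref{lift}, we have $|\cB|>0.32\,\sigma/81>3657$. According to
Fact~\ref{grassmann}$(iii)$, the Grassmann graph on the $4$-spaces of $\F_3^7$ has valency $1560$ and
second largest eigenvalue $467$. So the subgraph induced on $\cB$ has average valency at most
$467+1093\,|\cB|/\sigma$. Consequently, the proportion of pairs in $\cB\times\cB$ at distance $1$ is at
most $467/3657+1093/\sigma<0.129$. Since $\pi_1=18/27$, and $\pi_s\leq16/27$ for $s\geq2$, we obtain
\[\Pi\leq\frac{16}{27}+0.129\cdot\frac2{27}+\frac1{3657}<0.6025.\]
Now Lemma~\ref{residue}$(i)$ yields $1-\gamma>0.574/0.6025>0.952$. This contradicts
$\gamma>\gamma_1=0.051$.
\end{proof}

\begin{prop}\label{fewoutside}
In each of the Cases {\rm(I)--(IV)}, let $\cF$ be a coclique and let $x$ be a centre with
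$w(\cF_x)>\gamma_2$. Then $|\cF\setminus\cF_x|\leq4q^k$ if $q\geq3$, and
$|\cF\setminus\cF_x|\leq2^{7k-1}$ if $q=2$.
\end{prop}

\begin{proof}
We may again assume that $x$ is a point, and that $\cR\neq\varnothing$.

First let $q\geq3$, so that $\gamma>1/4$. We have $\Pi\leq\pi_1+(1-\pi_1)/|\cB|$ and
\[\rho\geq\pi_\infty\geq\pi_1\Bigl(1-\sum_{i\geq2}q^{-i}\Bigr)\geq\frac56\,\pi_1.\]
After division by $\pi_1$, Lemma~\ref{residue}$(i)$ gives
\[\frac34\left(1+\frac1{(q-1)|\cB|}\right)\geq\frac56.\]
Hence $|\cB|\leq9/(q-1)$, and so $|\cB|\leq4$.

Now let $q=2$, so that $\gamma>1/7$. By Fact~\ref{grassmann}$(ii)$ and \eqref{gaussbound}, the number
of $k$-spaces of $W$ at distance at most $3$ from a given one is at most
\[16\sum_{s=0}^32^{s(2k-1-s)}\leq2^{6k-7}.\]
Therefore $\Pi\leq\pi_4+2^{6k-7}/|\cB|$, where $\pi_4=315/1024<0.308$. On the other hand,
Lemma~\ref{residue}$(i)$ gives $\Pi\geq\frac76\cdot0.288=0.336$. It follows that
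$|\cB|\leq2^{6k-7}/0.028<2^{6k-1}$.

In both cases the assertion follows from \eqref{lift}.
\end{proof}

This proves Main Result~\ref{B}.

\section{Colourings}\label{colourings}

We first check that the members outside the stars are negligible, even when we collect them from all
colour classes.

\begin{lem}\label{negligible}
In each of the Cases {\rm(I)--(IV)}, if $\cF$ is a coclique with $w(\cF)>\delta$, then there is a
centre $x$ with $w(\cF\setminus\cF_x)\leq1/(25M)$.
\end{lem}

\begin{proof}
We apply Main Result~\ref{B}. If $q\geq3$, then it suffices to show that $100q^kM\leq\sigma$. In Case
(IV) this reads $874800\leq925771$. In the Cases (II) and (III) it follows from
$\sigma\geq q^{k(k-1)}$ and $100(q+1)\leq q^{k^2-3k+1}$. In Case (I) we have $25M<2^{k+6}$, and so
$25M\cdot2^{7k-1}<2^{8k+5}\leq2^{k(k-1)}\leq\sigma$.
\end{proof}

\begin{prop}\label{lower}
Suppose that $q\geq3$ and $k\geq4$, or that $q=2$ and $k\geq11$. Then the vertex set of $\Gamma$ is not
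the union of $M-1$ cocliques.
\end{prop}

\begin{proof}
We are in one of the Cases (I)--(IV). Assume that $M-1$ cocliques, possibly empty, cover all vertices,
and let $d-1$ be the number of those having weight at most $\delta$. Then $1\leq d\leq M$. For each of
the other $M-d$ cocliques we select a centre as in Lemma~\ref{negligible}. Let $C$ be a set of exactly
$M-d$ centres containing all selected ones, and let $\cU$ be the set of vertices not blocked by $C$.

Each member of $\cU$ belongs to one of the $d-1$ cocliques of weight at most $\delta$, or it belongs to
one of the other cocliques without being incident with the corresponding centre. Hence
\[w(\cU)\leq\delta(d-1)+\frac{M-d}{25M}<\delta(d-1)+\frac1{25},\]
which contradicts Proposition~\ref{unblocked}.
\end{proof}

Together with Lemma~\ref{example} and the results for $k\leq3$ quoted in the introduction, this proves
Main Result~\ref{A}.

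\section{An application}\label{application}

\subsection{Kneser's problem for vector spaces}

We can now state the analogue of Lov\'asz's theorem over every finite field with more than two elements.

\begin{coro}
Let $q\geq3$ be a prime power and let $n\geq2k\geq2$. Then the chromatic number of $qK_{n:k}$ equals
\begin{compactenum}[$(i)$]
\item $q^k+q^{k-1}$ if $n=2k$;
\item $(q^{n-k+1}-1)/(q-1)$ if $n>2k$.
\end{compactenum}
\end{coro}

\begin{proof}
Part $(i)$ is Main Result~\ref{A}. Part $(ii)$ is trivial for $k=1$. It is proved in \cite{CGR:06} for
$k=2$, and in \cite{BBCFMPS:10} for $k\geq3$.
\end{proof}

\subsection{The remaining cases}

We do not settle the conjecture for $q=2$ and $4\leq k\leq10$. Lemma~\ref{count} is valid for these
parameters, so what is missing is a description of the large cocliques. Sharper estimates in
Section~\ref{cocliques} may well lower the bound $k\geq11$, but Main Result~\ref{B} with $\delta=1/6$
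cannot be carried down to $k=4$ in a useful form. Indeed, the $4$-spaces of $\F_2^8$ meeting a fixed
$3$-space in dimension at least $2$ form a coclique of weight $4371/11811>1/3$, and every star misses
more than half of its members. For the smallest cases one would therefore need finer information
about the cocliques, or about the shape of the set of vertices that are not blocked.

\end{document}
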